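# An exact subaging exponent for underparametrized Deep Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that underparametrized Deep Neural Networks subage: the time needed to move a fixed distance in parameter space grows as $t_w^\mu$ with the waiting time, with $\mu<1$. We prove subaging for fully connected tanh networks of any depth and widths, trained by stochastic gradient descent at a small constant learning rate, and find $\mu=2/3$. The result holds in the basin of a nondegenerate minimum at infinity, where some units saturate while their outgoing weights diverge. Such minima exist in every architecture, for an open set of data. We also obtain the prefactor, the long-time form of the mean square displacement and the correction due to $L_2$ regularization.

## 1 Introduction

Finite Deep Neural Networks with few parameters learn in a way that resembles the relaxation of a glass (Baity-Jesi et al., 2019; Winter and Janssen, 2024). Herrera Segura et al. (2022) made this quantitative for tanh classifiers trained by Stochastic Gradient Descent (SGD). They measured a characteristic time $t^*\sim t_w^\mu$ with $\mu<1$. The exponent appeared independent of the architecture and, for MNIST, of the ratio $\alpha=P/N$ of parameters to data, with value $0.709\pm0.017$. They left open the origin of this subaging, the nature of the exponent, and a later regime in which the curves for different waiting times merge.

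The landscape offers a possible origin, because the loss need not attain its infimum (Lim et al., 2019) and training can diverge (Kranz et al., 2025). Petzka and Sminchisescu (2021) constructed minima at infinite bias. Martinelli et al. (2025) found channels to infinity formed by merging neurons, but the curvature of these channels diverges, so a constant learning rate cannot follow them. We use a different limit, in which a saturated unit with large outgoing weights becomes an exponential. This limit is known in approximation theory (Gori et al., 1998; Bioli et al., 2026).

On the side of the dynamics, one-third laws are known for the online perceptron (Biehl and Riegler, 1994) and for softmax layers learning peaked targets (Liu et al., 2026; Kühn et al., 2026). There the logits grow, whereas here they stay bounded. The closest rigorous work is that of Lau (2026), who uses reciprocal weights as coordinates and proves $t^{1/3}$ growth under gradient flow for almost all data. His networks are regression models with a shared scalar bottleneck and an activation with $\sigma''(0)\ne0$, which excludes tanh. He also treats deep variants that subtract a frozen reference output.

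In this work we treat the model of Herrera Segura et al. itself, including its discrete steps, minibatch noise and regularization, and we control its two-time observable. We prove that $\mu=2/3$ near every nondegenerate minimum at infinity, whatever the depth, the widths, $\alpha$, and the number and position of the saturated units. We then show that every architecture has such minima. We know of no earlier proof of subaging for a trained deep network. The theorem concerns an open set of data and initial conditions, and we do not prove that the published simulations belong to it.

Section 2 defines the model and the minima at infinity. Section 3 states and discusses the results, and section 4 concludes. The proofs are in the appendix.

## 2 Landscape structure and dynamics

We consider a fully connected network with $H\ge1$ hidden tanh layers, biases, $K\ge2$ softmax outputs and parameters $\theta\in\mathbb R^P$. The objective is $L(\theta)+\lambda|\theta|^2$, where $L$ is the mean cross entropy of $N$ examples. A common shift of the $K$ output rows does not affect $L$ and decouples from the dynamics. We set it to zero, so that the logits sum to zero.

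In each epoch the data are shuffled independently and cut into $m$ equal batches. Each batch gives one gradient step with constant learning rate $\eta$. Time $t$ counts steps, and $h=m\eta$. The mean square displacement (MSD) is

$$\Delta(t_w,t_w+t)=\frac1P\,|\theta(t_w+t)-\theta(t_w)|^2 .$$

Given a threshold $\Delta^*>0$, the characteristic time $t^*(t_w)$ is the first $t$ at which $\Delta\ge\Delta^*$.

Let $S$ be a nonempty set of hidden units, taken from any layers. For $j\in S$, let $z_j$ be the preactivation and $a_j$ the vector of outgoing weights. Put $r_j=|a_j|$, $n_j=a_j/r_j$ and $\varepsilon_j=1/r_j$. The unit sends to the next layer the vector

$$a_j\tanh z_j=a_j-\frac{2n_j}{e^{2\tilde z_j}+\varepsilon_j},\qquad \tilde z_j=z_j-\tfrac12\ln r_j. \tag{1}$$

The constant $a_j$ can be absorbed in the biases of the next layer, and $\frac12\ln r_j$ in the bias of the unit. Accordingly, write $\theta=(v,a)$ with $a=(a_j)_{j\in S}$, and define

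$$u=v+\psi(a),\qquad \psi(a)=Ea-\tfrac12\sum_{j\in S}e_j\ln r_j. \tag{2}$$

The matrix $E$ adds each $a_j$ to the biases of the next layer, and $e_j$ is the coordinate vector of the bias of unit $j$.

By (1), the loss of each example is an analytic function of $(u,n,\varepsilon)$, including at $\varepsilon=0$. Each $n_j$ ranges over a sphere, and $\nabla_{n_j}$ denotes the tangential gradient. The first and second derivatives of $(u,n,\varepsilon)$ with respect to $\theta$ stay bounded as $r_j\to\infty$. Hence the curvature of the loss stays bounded too.

**Definition.** A point $(u^*,n^*)$ is a *nondegenerate minimum at infinity* if it is a critical point of $L(u,n,0)$ with positive definite Hessian, and $\kappa_j:=\partial_{\varepsilon_j}L(u^*,n^*,0)>0$ for all $j\in S$.

Such a point is the end of a valley whose floor has height $L(u^*,n^*,0)+\sum_j\kappa_j/r_j$, to first order. Along the valley the biases compensate the growth of $a$, so lengths are measured by $G=I+E^TE$. In the variables $r_j$ this metric is

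$$\mathcal G_{ij}=\begin{cases}\delta_{ij}+n_i^*\cdot n_j^*&\text{if $i$ and $j$ lie in the same layer,}\\0&\text{otherwise.}\end{cases}$$

Let $\rho$ minimize the strictly convex function $\frac16y^T\mathcal Gy+\sum_j\kappa_j/y_j$ on the positive orthant. With componentwise division, define

$$\tfrac13\mathcal G\rho=\kappa/\rho^2,\qquad a^*=(\rho_jn_j^*)_{j\in S},\qquad \nu=(-Ea^*,a^*). \tag{3}$$

Then $|\nu|^2=\rho^T\mathcal G\rho$. For a single unit, $|\nu|=\sqrt2\,(3\kappa/2)^{1/3}$.

## 3 Results

A heuristic argument identifies the relevant scale. Gradient flow restricted to the valley reads $\mathcal G\dot r=\eta\kappa/r^2-2\eta\lambda\mathcal Gr$. It has the solution $r=\rho R(t)$, where

$$\dot R=\frac{\eta}{3R^2}-2\eta\lambda R,\qquad R(t)^3=R_0^3e^{-6\lambda\eta t}+\frac{1-e^{-6\lambda\eta t}}{6\lambda}. \tag{4}$$

For $\lambda=0$ this means $R^3=R_0^3+\eta t$.

The argument ignores the noise, and each SGD step has size $O(\eta)$ while the drift is only $O(\eta/R^2)$. Our main result is that the drift nevertheless determines the characteristic time.

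**Theorem 1.** *Fix a nondegenerate minimum at infinity, $m$, $\Delta^*>0$ and $T>0$. There are positive constants $\delta_0,h_0,R_*,c,C$ with the following property. Let $h\le h_0$, $R_0\ge R_*$ and $0\le\lambda\le1/(12R_0^3)$, and start SGD from a point with*

$$|u-u^*|<\delta_0,\qquad |a/R_0-a^*|<\delta_0. \tag{5}$$

*There are an event $\Omega$ of probability at least $1-e^{-c/h}$ and a time $t_0$, independent of $\lambda$, such that the following hold whenever $t_w\ge t_0$, $t\ge0$ and $\lambda\eta(t_w+t)\le T$.*

*(i) On $\Omega$, $\ |\theta(t_w)/R(t_w)-\nu|+|u(t_w)-u^*|\le Ch$.*

*(ii) On $\Omega$, with $\delta R=R(t_w+t)-R(t_w)$,*

$$\Big|\sqrt{P\Delta(t_w,t_w+t)}-|\nu|\,\delta R\Big|\le Ch\,\big(\delta R+\ln(t_w+t)\big).$$

*(iii) With $\tau(t_w)=\sqrt{P\Delta^*}\big/\big(|\nu|\dot R(t_w)\big)$,*

$$\mathbb E\left[\,\Big|\frac{t^*(t_w)}{\tau(t_w)}-1\Big|\ \middle|\ \Omega\right]\le Ch.$$

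For $\lambda=0$ there is no upper limit on time. Part (iii) then gives, for all large $t_w$,

$$\boxed{\ \mathbb E[t^*(t_w)\mid\Omega]=(1+O(h))\,\frac{3\sqrt{P\Delta^*}}{|\nu|\,\eta^{1/3}}\;t_w^{2/3}.\ } \tag{6}$$

The error affects only the prefactor. The exponent is exactly $2/3$ at every sufficiently small fixed learning rate. The architecture and the data enter the leading prefactor through the single number $\sqrt P/|\nu|$.

The initial condition need not satisfy (5) itself. Suppose that the gradient flow of $L$ from that point enters one of the open sets (5). On bounded intervals of $\eta t$, SGD stays within $O(h+\lambda)$ of this flow for every order of the batches. For small $h$ and $\lambda$ it therefore enters the same set, and Theorem 1 applies from then on. This basin is open and independent of $\eta$, so it has positive probability under any nonsingular Gaussian initialization.

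Part (ii) describes the MSD at longer times. For $\lambda=0$, up to a relative error $O(h)$,

$$P\Delta\simeq|\nu|^2\eta^{2/3}\times\begin{cases}t^2/(9\,t_w^{4/3}),& t_w^{2/3}\ln t_w\lesssim t\ll t_w,\\[2pt] t^{2/3},& t\gg t_w.\end{cases} \tag{7}$$

In the first range the curves for different waiting times are parallel on logarithmic axes. In the second they merge into one subdiffusive curve. Herrera Segura et al. reported both behaviors. Here they come from one function, with a crossover at $t\sim t_w$.

Regularization raises the apparent exponent. For $R\gg R_0$, equation (4) gives the local slope

$$\frac{d\ln\tau}{d\ln t_w}\simeq\bar t+\frac23\,\frac{\bar t}{e^{\bar t}-1}=\frac23+\frac23\,\bar t+O(\bar t^{\,2}),\qquad \bar t=6\lambda\eta t_w. \tag{8}$$

Thus the pure power law ends at waiting times of order $1/(\lambda\eta)$.

We next show that the hypothesis of Theorem 1 is met in every architecture and survives perturbations of the data. By a soft label we mean a probability vector over the classes.

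**Theorem 2.** *Fix any depth, any widths, $K\ge2$ and any nonempty set $S$ of hidden units.*

*(a) Let the inputs have any compactly supported density. There is a conditional law of the class labels such that $N$ independent examples yield a nondegenerate minimum at infinity with probability at least $1-Ce^{-cN}$. The same holds for every joint law with inputs in the same compact set that is close enough to this one in total variation.*

*(b) For every $N\ge P$ and almost every choice of inputs, a nonempty open set of soft labels yields such a minimum.*

*(c) For any inputs and almost all soft labels, the following holds. If $(u,n,0)$ is a local minimum of $L$ on $\{\varepsilon\ge0\}$, and the Jacobian of the training logits with respect to $(u,n,\varepsilon)$ is injective there, then this minimum is nondegenerate.*

So the exponent $2/3$ occurs for all small $\alpha$ with ordinary labels, and for all $\alpha\le1$ with soft labels. By (c), for generic soft labels it is the exponent of every locally identifiable minimum at $\varepsilon=0$.

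The measured value $0.709\pm0.017$ lies slightly above $2/3$, in the direction of (8), but we have not derived it. The simulations use $h=0.5$ and $h=60$, which may exceed $h_0$, and $\bar t$ reaches values above one. We have also not shown that those runs enter the basin. The mechanism can be tested directly. For small $\bar t$, some units should have $|a_j|^3$ linear in time and preactivations of magnitude $\frac12\ln|a_j|+O(1)$.

## 4 Conclusions

We have proved that constant-step SGD subages with exponent $2/3$ near minima at infinity of finite tanh networks. The exponent comes from the tail of the activation. By (1), a saturated unit differs from an exponential by a term of order $1/r$. This produces a force $1/r^2$, a growth $r\sim t^{1/3}$ and a characteristic time $r^2\sim t_w^{2/3}$. The identity involves one unit at a time, which explains why depth and width do not matter.

By Theorem 1(i), the network function stays within $O(h)$ of a fixed function on bounded sets of inputs. The test loss is therefore nearly constant during this form of subaging, although the weights travel far.

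Some hypothesis on the basin is necessary, because a run trapped near a finite nondegenerate minimum does not age. It remains open how often standard initializations on real data reach the valleys studied here, and what happens at large learning rates.

## 5 Appendix

In sections 5.1–5.3, the constants $c,C$ and those in $O(\cdot)$ are independent of $h,\lambda,R_0$ and time. We write $|X|_G^2=X^TGX$.

### 5.1 Fast and slow variables

We work in a region where $u$ lies in a small ball around $u^*$, the direction $a/|a|$ is close to $a^*/|a^*|$, and $|a|$ is large. The symbol $\mathcal S^{-i}$ denotes any function of the form $|a|^{-i}g(u,a/|a|,1/|a|)$. Here $g$ is smooth up to $1/|a|=0$, and each of its derivatives is bounded uniformly in $h$ and in the order of the batches. Differentiation in $a$ maps $\mathcal S^{-i}$ to $\mathcal S^{-i-1}$.

Take first $\lambda=0$. Let $J=D\psi=E+\mathcal S^{-1}$, so that $DJ\in\mathcal S^{-2}$. By the chain rule, a step on a batch with mean loss $\ell$ has increments

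$$\delta v=-\eta\nabla_u\ell,\qquad \delta a=J^T\delta v-\eta\varphi,\qquad \varphi_j=\varepsilon_j\nabla_{n_j}\ell-\varepsilon_j^2(\partial_{\varepsilon_j}\ell)\,n_j.$$

Also $\delta u=\delta v+J\delta a+\eta^2\mathcal S^{-2}$. Eliminating $\delta v$ gives

$$\delta a=Q\,\delta u-\eta(I+J^TJ)^{-1}\varphi+\eta^2\mathcal S^{-2},\qquad Q=(I+J^TJ)^{-1}J^T.$$

The large term $Q\,\delta u$ is removed by the variable $\bar a=a-Q(a)(u-u^*)$. Put $M=I+EE^T$. Since $DQ\in\mathcal S^{-2}$,

$$\begin{aligned}\delta u&=-\eta M\nabla_u\ell(u,n,0)+\eta\mathcal S^{-1},\\ G\,\delta\bar a&=-\eta\varphi+\eta\mathcal S^{-1}\varphi+\eta\mathcal S^{-2}(u-u^*)+\eta^2\mathcal S^{-2}.\end{aligned} \tag{9}$$

The matrix $\mathcal S^{-1}$ multiplying $\varphi$ does not depend on the batch. For large $|a|$ we may use $(u,\bar a)$ as coordinates. Because $a-\bar a=\mathcal S^0(u-u^*)$, evaluating $n$ and $\varepsilon$ at $\bar a$ preserves the form of (9), and we do so from now on.

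An epoch with permutation $\pi$ acts as

$$u'=\Phi_\pi(u,\bar a),\qquad \bar a'=\bar a-hG^{-1}\mathcal F_\pi(u,\bar a).$$

During the epoch $u$ moves by $O(h)$ and $\bar a$ by $O(h/|\bar a|)$, and the batch losses average to $L$. Summing (9) gives

$$\Phi_\pi=u-hM\nabla_uL(u,n,0)+h^2\mathcal S^0+h\mathcal S^{-1}, \tag{10}$$

$$\mathcal F_{\pi,j}=\varepsilon_j\nabla_{n_j}L(u,n,0)+h\mathcal S^{-1}+\mathcal S^{-2}, \tag{11}$$

$$n_j\cdot\mathcal F_{\pi,j}=-\kappa_j\varepsilon_j^2+|\bar a|^{-2}\,O\big(h+|u-u^*|+|n-n^*|+|\bar a|^{-1}\big). \tag{12}$$

Equation (12) uses $\nabla_{n_j}\ell\perp n_j$ at every step, and $\nabla_nL(u^*,n^*,0)=0$ for the term $\mathcal S^{-1}\varphi$. In particular, $n_j\cdot\mathcal F_{\pi,j}\in\mathcal S^{-2}$.

We need two further consequences of (9).

- At $1/|\bar a|=0$, the functions $\Phi_\pi$ and $\mathcal F_{\pi,j}/\varepsilon_j$ depend on $\bar a$ only through $n$.
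- To first order in $\eta$, an epoch does not depend on $\pi$. Changing $\pi$ therefore changes $\Phi_\pi$ by $h^2\mathcal S^0$, $\mathcal F_\pi$ by $h\mathcal S^{-1}$, and $n_j\cdot\mathcal F_{\pi,j}$ by $h\mathcal S^{-2}$.

Now let $\lambda\le C|a|^{-3}$. Regularization adds $-2\eta\lambda\theta$ to each step, and (2) gives $v+Ja=O(\ln|a|)$. Over an epoch it thus adds $O(h|a|^{-3}\ln|a|)$ to $u'$, and $-2\lambda h\bar a+O(h|a|^{-3}\ln|a|)$ to $\bar a'$.

We measure $u$ in the norm of $M^{-1}$, for which $M\nabla_u^2L$ is self-adjoint and positive. By (10), $\|D_u\Phi_\pi\|\le1-ch$. With or without regularization,

$$|u'-u^*|\le(1-ch)|u-u^*|+Ch\big(h+|n-n^*|+|a|^{-1}\big). \tag{13}$$

We take the cone of directions narrow enough, $h$ small enough and $|a|$ large enough that (13) keeps $u$ in its ball.

### 5.2 Averaging over the batches

We average by the Poisson-equation method of stochastic approximation (Benveniste et al., 1990), with bounds uniform in $h$. Let $u^\circ(n)$ minimize $L(\cdot,n,0)$ in the ball, and put $\bar L(n)=L(u^\circ(n),n,0)$. This function has a nondegenerate minimum at $n^*$.

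**Lemma 1.** *There is a function $A=a+O(|u-u^*|+|a|^{-1})$ of the state that evolves over one epoch as*

$$A'=A-hG^{-1}F(A)-2\lambda hA+\zeta+O(h|A|^{-3}\ln|A|). \tag{14}$$

*The noise $\zeta$ has conditional mean zero and, with $n,\varepsilon$ evaluated at $A$,*

$$|\zeta|\le Ch^2|A|^{-1},\qquad |n_j\cdot(G\zeta)_j|\le Ch^2|A|^{-2}. \tag{15}$$

*The force is $F=F_1+F_2+\mathcal S^{-3}$, where $F_i\in\mathcal S^{-i}$ is homogeneous of degree $-i$ and*

$$F_{1,j}=\varepsilon_j\Lambda_j(n),\qquad \Lambda_j\perp n_j,\qquad \|\Lambda-\nabla\bar L\|_{C^1}\le Ch, \tag{16}$$

$$n_j\cdot F_{2,j}=-\kappa_j\varepsilon_j^2+|A|^{-2}O(h+|n-n^*|). \tag{17}$$

*Proof.* Freeze $\bar a$, and let $U_k$ be the result of applying $k$ independent maps $\Phi_\pi$ to $u$. Each derivative of $U_k$ with respect to $(u,\bar a/|\bar a|,1/|\bar a|)$ obeys a linear recursion with contraction factor $1-ch$. Its source is $h$ times a polynomial in lower derivatives, with bounded coefficients. By induction on the order, all derivatives are bounded uniformly in $k$ and $h$. Those containing a $u$-derivative are $O(e^{-chk})$ after decreasing $c$, since each of their source terms contains such a factor.

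Let $\mathcal Pg(u,\bar a)=\mathbb E\,g(\Phi_\pi(u,\bar a),\bar a)$ and $\mathcal F^0=\mathbb E\mathcal F_\pi$. Then $D_u\mathcal P^k\mathcal F^0=e^{-chk}\mathcal S^{-1}$. As $\Phi_\pi-u=h\mathcal S^0$, it follows that

$$\mathcal P^{k+1}\mathcal F^0-\mathcal P^k\mathcal F^0=he^{-chk}\mathcal S^{-1}.$$

Hence $\mathcal P^k\mathcal F^0$ converges to some $F\in\mathcal S^{-1}$ independent of $u$. Moreover,

$$\hat F=h\sum_{k\ge0}(\mathcal P^k\mathcal F^0-F)\in\mathcal S^{-1},\qquad \hat F-\mathcal P\hat F=h(\mathcal F^0-F).$$

Since $\bar a$ is frozen, the same argument gives $n_j\cdot\hat F_j\in\mathcal S^{-2}$.

Set $A=\bar a-G^{-1}\hat F(u,\bar a)$. We have $\hat F(u',\bar a')=\hat F(\Phi_\pi,\bar a)+O(h|\bar a|^{-3})$ and $F(\bar a)=F(A)+O(|A|^{-3})$. This proves (14), with

$$-G\zeta=h(\mathcal F_\pi-\mathcal F^0)+\hat F(\Phi_\pi,\bar a)-\mathcal P\hat F(u,\bar a).$$

The bounds on the dependence on $\pi$ in section 5.1 give (15).

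Taylor expansion in $1/|\bar a|$ defines $F_1$ and $F_2$. The form of $F_1$ and the orthogonality in (16) are inherited from $\mathcal F_\pi$. At $1/|\bar a|=0$, equation (10) gives $\Phi_\pi(u^\circ(n))=u^\circ(n)+h^2\mathcal S^0$. Start the frozen chain at $u^\circ(n)$. First $U_k-u^\circ$, and then its $n$-derivative, obey recursions with contraction $1-ch$ and source $O(h^2)$. Both are therefore $O(h)$, and (11) gives the $C^1$ bound.

Finally, (13) gives $\limsup_k|U_k-u^*|\le C(h+|n-n^*|+|\bar a|^{-1})$. Averaging (12) then yields (17). ∎

### 5.3 Proof of Theorem 1

**Coordinates.** By (16), $\Lambda$ has a zero $n^h=n^*+O(h)$. Define

$$Vs=(s_jn^h_j)_{j\in S},\qquad \mathcal G_h=V^TGV=\mathcal G+O(h).$$

Then $F_1(Vs)=0$ throughout the region. Let $\mathcal X$ be the $G$-orthogonal complement of the range of $V$, and let $\Pi$ be the $G$-orthogonal projection onto it.

The index $k$ now counts epochs, and we consider only $\lambda hk\le2T$. Put

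$$R_k=R(km),\qquad \gamma_k=h/R_k^2,\qquad \omega_k=h+(\ln R_k)/R_k.$$

Equation (4) gives $\lambda\le1/(6R_k^3)$, $R_k^3\asymp R_0^3+hk$, and

$$c\gamma_k\le R_{k+1}-R_k\le\tfrac13\gamma_k,\qquad R_{k+1}-R_k=\tfrac13\gamma_k-2\lambda hR_k+O(h^2R_k^{-5}). \tag{18}$$

Write

$$A_k=Vs_k+\xi_k,\quad \xi_k\in\mathcal X,\qquad y_k=s_k/R_k,\qquad \sigma_k=|y_k-\rho|_{\mathcal G_h}.$$

The next two estimates hold while $\sigma_k\le\delta_1$ and $|\xi_k|\le\delta_1R_k$, for a small fixed $\delta_1$.

**Motion across the valley.** The Hessian of $a\mapsto\bar L(n(a))$ at $a^*$ is nonnegative, and its kernel consists of the radial directions. By (16) and continuity,

$$X\cdot DF(A)X\ge cR_k^{-2}|X|^2\qquad(X\in\mathcal X) \tag{19}$$

for $A/R_k$ near $a^*$, and likewise for $F_1$. So there is a unique $\xi^*\in\mathcal X$, of size $O(1)$, such that

$$X\cdot\big(DF_1(V\rho)\xi^*+F_2(V\rho)\big)=0\qquad\text{for all }X\in\mathcal X.$$

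By homogeneity, $\Pi G^{-1}F(Vs_k+\xi^*)=R_k^{-2}O(\sigma_k+1/R_k)$. Equations (14) and (19) then show that $X_k=\xi_k-\xi^*$ satisfies $X_{k+1}=X_k+b_k+\Pi\zeta_{k+1}$, with

$$\begin{aligned}|b_k|&\le C\gamma_k(|X_k|+\sigma_k+\omega_k),\\ \langle X_k,b_k\rangle_G&\le-c\gamma_k|X_k|^2+C\gamma_k|X_k|(\sigma_k+\omega_k).\end{aligned} \tag{20}$$

Let $w_k=(|X_k|_G^2+h^2)^{1/2}$. Concavity of the square root gives $w_{k+1}\le w_k+(w_{k+1}^2-w_k^2)/(2w_k)$. Using (15), (20) and $w_k\ge h$, we obtain

$$w_{k+1}\le(1-c\gamma_k)w_k+C\gamma_k(\sigma_k+\omega_k)+\zeta^\perp_{k+1}. \tag{21}$$

Here $\zeta^\perp_{k+1}=\langle X_k,\Pi\zeta_{k+1}\rangle_G/w_k$ is a martingale difference bounded by $Ch^2/R_k$.

**Motion along the valley.** By (16),

$$n_j^h\cdot F_{1,j}=\varepsilon_j(n_j^h-n_j)\cdot\Lambda_j=O(|\xi_k|^2/R_k^3).$$

Applying $\mathcal G_h^{-1}V^TG$ to (14) and using (17), we find

$$s_{k+1}=(1-2\lambda h)s_k+\gamma_k\big[\mathcal G_h^{-1}(\kappa/y_k^2)+O(\omega_k+w_k^2/R_k)\big]+\zeta^\parallel_{k+1}. \tag{22}$$

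The martingale difference $\zeta^\parallel_{k+1}=\mathcal G_h^{-1}V^TG\zeta_{k+1}$ is bounded by $Ch^2(1+w_k)/R_k^2$. This follows from (15) and $|n-n^h|\le C(1+w_k)/R_k$.

**The event $\Omega$.** With the constant $c$ of (21), put

$$p_k=\prod_{i<k}(1-c\gamma_i),\qquad W_k=C_1(\delta_0R_0p_k+\ln R_k),$$

where $C_1$ is a large constant. Let $k_*$ be the first epoch with $\sigma_k>\delta_1$ or $w_k>W_k$. For small $\delta_0$ and large $R_*$, the bound $w_k\le W_k$ implies $|\xi_k|\le\delta_1R_k$. All the estimates above therefore apply for $k<k_*$.

Set the noise terms to zero after $k_*$, and define

$$Z_k^\perp=\sum_{i<k}\frac{p_k}{p_{i+1}}\zeta^\perp_{i+1},\qquad Z_k^\parallel=\sum_{i<k}\zeta^\parallel_{i+1}.$$

Since $\sum_{i<k}\gamma_ip_k/p_{i+1}\le C$, the squared bounds on the terms of $Z_k^\perp$ sum to at most $Ch^3$. For $Z^\parallel$ the corresponding sum is at most $Ch^3\sum_i\gamma_iW_i^2/R_i^2\le Ch^3$.

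Let $\Omega$ be the event that $|Z_k^\perp|\le h\ln R_k$ and $|Z_k^\parallel|\le h$ for all $k$. Azuma's inequality and its maximal form give

$$\Pr(\Omega^c)\le Ce^{-c/h}+2\sum_k e^{-c(\ln R_k)^2/h}\le e^{-c'/h},$$

where the last step uses $R_k^3\asymp R_0^3+hk$.

We now show that on $\Omega$ the stopping time is never reached. For $k\le k_*$, iterating (21) gives

$$w_k\le p_kw_0+C\sum_{i<k}\gamma_i\frac{p_k}{p_{i+1}}(\sigma_i+\omega_i)+|Z^\perp_k|. \tag{23}$$

By (5), $w_0\le C\delta_0R_0$. Hence $w_k\le W_k$ if $C_1$ is large.

To bound $\sigma_k$, put $\tilde y_k=(s_k-Z_k^\parallel)/R_k$, which is within $h/R_k$ of $y_k$. Equations (18) and (22) give

$$\tilde y_{k+1}=\tilde y_k-\frac{\gamma_k}{R_{k+1}}\Big[\tfrac13\tilde y_k-\mathcal G_h^{-1}(\kappa/\tilde y_k^2)+O(\omega_k+w_k^2/R_k)\Big].$$

The map $y\mapsto y/3-\mathcal G_h^{-1}(\kappa/y^2)$ is $O(h)$ at $\rho$, by (3). Its derivative is self-adjoint for $\mathcal G_h$, with bounded eigenvalues that are at least $1/3$. The recursion thus contracts by the factor $1-\gamma_k/(3R_{k+1})$, which is at most $R_k/R_{k+1}$ by (18). Consequently,

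$$R_{k+1}|\tilde y_{k+1}-\rho|_{\mathcal G_h}\le R_k|\tilde y_k-\rho|_{\mathcal G_h}+C\gamma_k(h+W_k^2/R_k).$$

We have $\sum_{i<k}\gamma_i\le CR_k$ and $\sum_{i<k}\gamma_iW_i^2/R_i\le C(\delta_0^2R_0+\ln^3R_k)$. Summation gives

$$\sigma_k\le C\Big(h+\frac{\delta_0R_0+\ln^3R_k}{R_k}\Big). \tag{24}$$

This is below $\delta_1$ when $\delta_0$, $h_0$ and $1/R_*$ are small. Neither stopping condition can therefore occur on $\Omega$.

**Late times.** Insert (24) into (23), and then use (13). For all $k$ beyond some $k_0(h,R_0)$, on $\Omega$,

$$\sigma_k+\omega_k+\frac{w_k^2}{R_k}+|u_k-u^*|\le Ch,\qquad w_k\le Ch+|Z_k^\perp|\le Ch\ln R_k. \tag{25}$$

In particular $a=A+O(h)$. Each step moves $\theta$ by $O(\eta)$, so rounding times to whole epochs costs $O(h)$. Together with (2), this proves (i).

Let $\delta$ denote the increment between $t_w$ and $t_w+t$. By (2),

$$\delta\theta=\Big(\delta u-E\,\delta a+\tfrac12\sum_je_j\,\delta\ln r_j,\ \ \delta a\Big).$$

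At late times $|\delta\ln r_j|\le C|\delta a|/R(t_w)\le Ch|\delta a|$. Hence

$$\sqrt{P\Delta}=(1+O(h))\big(|\delta s|^2_{\mathcal G_h}+|\delta\xi|_G^2\big)^{1/2}+O(h).$$

Summing (22), with (3), (18), (25) and $|Z^\parallel_k|\le h$, gives $\delta s=(\rho+O(h))\,\delta R+O(h)$. Therefore

$$(1-Ch)|\nu|\,\delta R-Ch\le\sqrt{P\Delta}\le(1+Ch)|\nu|\,\delta R+Ch+C|\delta\xi|. \tag{26}$$

The bound on $w_k$ in (25) now proves (ii).

For (iii), consider the window $t\le2\tau(t_w)$. Since $\tau\le CR(t_w)^2/\eta$, we have $\sum\gamma_k\le C$ over this window. Also $\delta R=(1+O(h))\,t\dot R(t_w)$ there, once $t_0$ is large. The left inequality in (26) gives $t^*\le(1+Ch)\tau$ on $\Omega$.

Let $\Xi$ be the maximum of $|\delta\xi|$ over the window. The right inequality in (26), taken at $t=t^*$, gives $t^*\ge(1-Ch-C\Xi)\tau$. By (20) and (25),

$$\Xi\le C\sum_k\gamma_k(h+|Z_k^\perp|)+\max\Big|\sum\Pi\zeta_k\Big|,$$

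where the maximum runs over partial sums in the window. We have $\mathbb E|Z_k^\perp|\le Ch^{3/2}$. By (15) and Doob's inequality, the last term also has expectation at most $Ch^{3/2}$. Thus $\mathbb E[\Xi\mid\Omega]\le Ch$, which proves (iii). ∎

### 5.4 Proof of Theorem 2

Let $f(x;u,n,\varepsilon)$ be the logits at the input $x\in\mathbb R^d$. Identifiability of tanh networks with finite weights goes back to Fefferman (1994), and full rank of their Jacobian is proved by Grohs and Trödler (2026). We need a version at $\varepsilon=0$.

We use the following case of Ax (1971, Theorem 3). Let $g_1,\dots,g_k$ be real-analytic on $\mathbb R^d$, with no nontrivial rational combination constant. Then the field generated over $\mathbb R$ by the $g_i$ and $e^{g_i}$ has transcendence degree at least $k$ plus the generic rank of $Dg$.

**Lemma 2.** *There is a point $\vartheta_0=(u,n,0)$ at which the derivatives of $f$ with respect to $(u,n,\varepsilon)$ are linearly independent functions of $x$.*

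*Proof.* Write $z_j$ for $\tilde z_j$ when $j\in S$. At $\varepsilon=0$, unit $j$ transmits $o_j=\tanh z_j$ if $j\notin S$, and $o_j=-2e^{-2z_j}$ if $j\in S$. In both cases $o_j$ is a Möbius function of $e^{2z_j}$.

Let $W^{(l)}$ be the weight matrix entering layer $l$, with the column of each $j\in S$ replaced by $n_j$. Choose all columns nonzero. For $l\le H$, choose the entries of the first column of $W^{(l)}$ rationally independent. For $l=1$, choose them rationally independent together with $1$. These choices are compatible with $|n_j|=1$.

We claim that the inputs $x_i$ and all the $o_j$ are algebraically independent. Suppose this holds for the layers before $l$, and let $k$ be the number of units in layers $1,\dots,l$. Their preactivations are affine in the inputs and the earlier $o_j$. By the choice of first columns, no nontrivial rational combination of the $d+k$ functions $2x_i,2z_j$ is constant.

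Ax's theorem then gives transcendence degree at least $2d+k$. The field in question is generated by the $2d+k$ elements $x_i,e^{2x_i},o_j$. These are therefore algebraically independent, which proves the claim by induction.

Now take a variation of the parameters, denoted by a dot, with $\dot f\equiv0$. By (1),

$$\dot o_j=(1-o_j^2)\dot z_j\quad(j\notin S),\qquad \dot o_j=-2o_j\dot z_j+\tfrac12o_j^2\dot\varepsilon_j\quad(j\in S).$$

Each $\dot z_j$ is thus a polynomial in the inputs and the outputs of earlier layers.

Suppose that the preactivations of layer $l+1$ have zero variation, as holds for $l=H$. Let $W_j$ be the columns of $W^{(l+1)}$, and $b$ the biases of that layer in the coordinates $u$. Then

$$\dot b+\sum_j(\dot W_jo_j+W_j\dot o_j)=0.$$

By the claim, we may compare coefficients of powers of the $o_j$ of layer $l$.

- For $j\notin S$, the coefficients of $o_j^2$ and $o_j$ give $\dot z_j=0$ and $\dot W_j=0$.
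- For $j\in S$, they give $\dot\varepsilon_j=0$ and $\dot n_j=2\dot z_jn_j$. Since $\dot n_j\perp n_j$, both sides of the last equation vanish.

The constant term then gives $\dot b=0$. Descending through the layers, we reach $\dot z=0$ in the first layer, whose parameters therefore also have zero variation. ∎

*Proof of (a).* The derivatives in Lemma 2 are analytic, so they remain independent in $L^2$ of any input density. Their Gram matrix is invertible. Hence some linear combination $\chi$ of them satisfies, at $\vartheta_0$,

$$\mathbb E[\chi\cdot\partial_{(u,n)}f]=0,\qquad \mathbb E[\chi\cdot\partial_{\varepsilon_j}f]=1\quad(j\in S).$$

Let $p_0=\operatorname{softmax}f(\cdot\,;\vartheta_0)$, and draw the labels from $p_0-\beta\chi$. For small $\beta>0$ this is a positive probability vector on the compact support, because the components of $\chi$ sum to zero.

The expected loss has gradient $\beta\,\mathbb E[\chi\cdot\partial f]$ at $\vartheta_0$. So $\vartheta_0$ is critical in $(u,n)$, and $\kappa_j=\beta$. The Hessian is

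$$\mathbb E\big[\partial f^T(\operatorname{diag}p_0-p_0p_0^T)\,\partial f\big]+O(\beta).$$

It is positive definite for small $\beta$, since the middle matrix is positive definite on vectors of zero sum. The expected loss thus has a nondegenerate minimum at infinity.

Near $\vartheta_0$, the derivatives of the single-example loss up to third order are bounded uniformly over inputs and labels. By the implicit function theorem, the minimum persists whenever the gradient and Hessian at $\vartheta_0$ change by less than some fixed amount. A small change in total variation respects this bound. By Hoeffding's inequality, so does sampling, except with probability $Ce^{-cN}$.

*Proof of (b).* There are at most $P$ functions in Lemma 2. Evaluation at $P$ suitably chosen inputs is injective on their span, because each new input can be chosen to reduce the kernel. A minor of the Jacobian is therefore a nonzero analytic function of the $N$ inputs, and it is nonzero almost everywhere. Repeat the construction in (a) with the empirical input distribution and the soft labels $p_0-\beta\chi$. The implicit function theorem gives openness.

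*Proof of (c).* Where the Jacobian is injective, the gradient of $L$ in $(u,n,\varepsilon)$ is an affine function of the soft labels with surjective derivative. By parametric transversality, for almost all labels zero is a regular value of $\nabla_{(u,n)}L$ on this open subset of $\{\varepsilon=0\}$. The same is true of each map $(\nabla_{(u,n)}L,\partial_{\varepsilon_j}L)$, which then has no zeros, by counting dimensions.

Every critical point in this subset therefore has an invertible Hessian and all $\kappa_j\ne0$. At a local minimum on $\{\varepsilon\ge0\}$, the Hessian and the $\kappa_j$ are nonnegative, and hence positive. ∎
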